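# The Stability Threshold of the LMS Algorithm via a Spectral Stability Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least-mean-square (LMS) algorithm is the standard way to adapt a linear filter to a time series. Its usual step-size rules treat successive regressors as independent, although they share all but one entry. We study the algorithm without this assumption, for stationary Gaussian input with a continuous positive spectral density. The main tool is the *stability measure* of Guo and Qiao (2018), the ratio of the spectral peak to the variance. For every filter length, we show that this measure divides the admissible step size, up to universal constants and an additive logarithm of a condition number. For long filters we identify the exact critical moment by a variational formula. This decides mean-square stability at every normalized step size off the critical boundary. For white input of variance $\sigma^2$ and length $L$, the threshold is asymptotic to $0.753\ldots/(L\sigma^2)$, whereas independence theory predicts $2/(L\sigma^2)$. In particular, the bound that Butterweck (2001) proposed as probably sufficient does not guarantee mean-square stability.

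## 1 Introduction

The LMS algorithm of Widrow and Hoff (1960) is stochastic gradient descent with a constant step, applied to a regression on the recent past of a signal. It is used in echo cancellation, channel equalization and active noise control, often with hundreds or thousands of coefficients. Its only tuning parameter is the step size, and the first thing a user needs to know is how large this may be.

Let $(u_t)$ be a centered stationary Gaussian sequence with variance $\sigma^2$, and put $x_t=(u_t,\dots,u_{t-L+1})^\top$. We observe $d_t=x_t^\top w_*+v_t$, where the $v_t$ are i.i.d., centered, independent of the input, and have variance $\sigma_v^2\in(0,\infty)$. From a fixed $w_0$, the algorithm computes $w_t=w_{t-1}+\mu x_t(d_t-x_t^\top w_{t-1})$. Write

$$\Pi_T=(I-\mu x_Tx_T^\top)\cdots(I-\mu x_1x_1^\top),\qquad \gamma_p=\limsup_{T\to\infty}T^{-1}\log E\|\Pi_T\|^p .$$

By stationarity,

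$$E|w_T-w_*|^2=E|\Pi_T(w_0-w_*)|^2+\mu^2\sigma_v^2\sum_{t=0}^{T-1}E|\Pi_tx_0|^2. \tag{1}$$

We call the algorithm *$p$-stable* if $\gamma_p<0$ and *$p$-unstable* if $\gamma_p>0$.

Textbook analysis evaluates (1) as if the $x_t$ were independent. For long filters it predicts mean-square stability exactly when $\mu L\sigma^2<2$. Since $x_t$ and $x_{t+1}$ have $L-1$ entries in common, the premise fails even for white input. Two questions arise. *(i) Which feature of the input limits the step size of the actual algorithm? (ii) Where exactly is the threshold?*

Our answer starts from an idea of Guo and Qiao (2018), who studied sample covariances of curve time series. They compare the spectral density with the variance, and use this ratio in place of a mixing condition to concentrate Gaussian quadratic forms. The idea suits LMS because the norm of any stretch of the product $\Pi_T$ is controlled by the inner products $x_t^\top x_s$, which are quadratic forms in the input. Their inequality gives the right order of the threshold. A frequency-by-frequency version of it, combined with a matching lower bound, gives the constant.

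**Related literature.** Exact conditions for independent Gaussian regressors are due to Horowitz and Senne (1981) and Feuer and Weinstein (1985). For dependent regressors, Macchi and Eweda (1983), Solo (1997), Guo, Ljung and Wang (1997) and Durmus et al. (2021) establish stability for sufficiently small steps, without locating the threshold. Florian and Feuer (1986) and Douglas and Pan (1995) derive exact moment recursions. These show that independence theory can be optimistic, but their size confines them to very short filters.

The closest work on long filters is Butterweck (2001). From a wave model he obtained the bound $\mu<2/(LS_+)$, where $S_+$ is the spectral peak, and proposed it as necessary and probably sufficient; see also Haykin (2002). To our knowledge, neither the long-filter threshold nor matching bounds on its order have been proved before.

Nascimento and Sayed (2000) explained how rare events separate mean-square from almost sure behavior. Critical moments of stochastic gradient descent with independent data were studied by Gürbüzbalaban, Şimşekli and Zhu (2021). Our rate function is the classical one for Gaussian spectra (Donsker and Varadhan, 1985; Bercu, Gamboa and Rouault, 1997). An unnormalized stability measure appears in Basu and Michailidis (2015).

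**Outline of the paper.** Section 2 recalls the stability measure and states the finite-length bounds and the long-filter limit. Section 3 applies them to the mean-square error and evaluates the threshold for monotone spectra. Section 4 lists what remains open. Appendix A proves the main statements, using lemmas proved in Appendix B.

**Notation.** We write $|\cdot|$ for the Euclidean norm or the cardinality of a set, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. For a function on the circle, $\langle f\rangle=(2\pi)^{-1}\int_{-\pi}^{\pi}f$, and $\mathcal T_n(f)$ is the $n\times n$ Toeplitz matrix with symbol $f$. The set of positive continuous even functions is $\mathcal P$. We identify $\nu\in\mathcal P$ with the measure $\nu(\omega)\,d\omega/2\pi$. For a finite even measure $\nu$, put $r_\nu(k)=\int\cos k\omega\,d\nu$.

## 2 Main results

### 2.1 Stability measure

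The following condition is in force everywhere.

**Condition 1.** There is $S\in\mathcal P$ with $Eu_0u_k=r_S(k)$ for all $k$.

**Definition 1.** Put $S_+=\max S$. The stability measure of the input is $\mathcal M=S_+/\sigma^2$.

This is the scalar case of the measure of Guo and Qiao (2018). It equals one for white input, and $(1+a)/(1-a)$ for an autoregression with coefficient $a\in[0,1)$. Every finite stretch of the input has covariance at most $S_+I$. The next lemma is the exponential-moment form of their concentration argument.

**Lemma 1.** *Let $y$ be a centered Gaussian vector with covariance at most $sI$, and let $B$ be symmetric with $s\|B\|\le1/4$. Then*
$$\log E\exp(y^\top By-Ey^\top By)\le 2s^2\|B\|_F^2 .$$
*If $B\succeq0$, the left side is also at most $2s\|B\|\,Ey^\top By$.*

### 2.2 Bounds for every filter length

Let $R=Ex_0x_0^\top$ and $\kappa=S_+/\lambda_{\min}(R)$. Note that $1\le\kappa\le S_+/\min S$.

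**Theorem 1.** *There is a universal $c>0$ such that, for every $L\ge1$ and $\mu>0$:*

*(i) if $\mu S_+(L+\log\kappa)\le c$, then $\gamma_4<0$, and hence $\gamma_2<0$;*

*(ii) if $\mu LS_+\ge11$, then $\gamma_2>0$.*

Since $LS_+=\mathcal M\operatorname{tr}R$, the threshold has order $1/(\mathcal M\operatorname{tr}R)$ whenever $L\ge\log\kappa$. This answers question (i). No mixing time appears, and the smallest eigenvalue of $R$ enters only through a logarithm.

### 2.3 The exact limit for long filters

We now take $\mu=\alpha/L$ with $\alpha>0$ fixed. For a finite even measure $\nu$ and $|z|<1$, put

$$g_z(\omega)=\sum_{k\ge1}z^k\cos k\omega,\qquad h_\nu(z)=\int g_z\,d\nu=\sum_{k\ge1}r_\nu(k)z^k .$$

**Definition 2.** Let $G(\nu)=\log(1/|z|)$, where $z$ is a zero of $1+\alpha h_\nu$ of smallest modulus in the open unit disc. Set $G(\nu)=0$ if there is no such zero. For $\nu\in\mathcal P$ let
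$$D(\nu)=\tfrac12\big\langle \nu/S-1-\log(\nu/S)\big\rangle .$$
The *critical exponent* is
$$p^*(\alpha)=\inf\{D(\nu)/G(\nu):\ \nu\in\mathcal P,\ G(\nu)>0\}.$$

**Theorem 2.** *Let $\mu=\alpha/L$ and $p>0$.*

*(i) If $\alpha\sigma^2<2$ and $p<p^*(\alpha)$, then $\gamma_p<0$ for all sufficiently large $L$.*

*(ii) If $p>p^*(\alpha)$, then for all sufficiently large $L$ we have $\gamma_p>0$, and $\sum_{t<T}E|\Pi_tx_0|^p$ grows exponentially in $T$.*

The formula has a direct reading. If the input imitates a process with spectrum $\nu$, the error can grow by the factor $e^{G(\nu)}$ per step. The imitation has probability about $e^{-D(\nu)}$ per step. This cost does not grow with $L$, because each step brings one new sample. With independent regressors each step would bring $L$ new samples, so independence theory cannot see the effect.

The infimum reduces to finitely many variables. For continuous even $\varphi$ define
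$$\Lambda(\varphi)=\sup_{\nu\in\mathcal P}\{\langle\varphi\nu\rangle-D(\nu)\}.$$
This functional is convex and lower semicontinuous, with $\Lambda(0)=0$ and $\Lambda(\varphi)\ge\langle\varphi S\rangle$. It is infinite if $2S\varphi>1$ somewhere. If $2S\varphi<1$ everywhere, pointwise maximization gives

$$\Lambda(\varphi)=-\tfrac12\langle\log(1-2S\varphi)\rangle. \tag{2}$$

**Proposition 1.** *For $0<|z|<1$, let $J(z)=\inf\{D(\nu):\nu\in\mathcal P,\ h_\nu(z)=-1/\alpha\}$. Then*
$$J(z)=\max_{\theta\in\mathbb C}\Big\{\frac{\operatorname{Re}\theta}{\alpha}-\Lambda\big(-\operatorname{Re}(\theta g_z)\big)\Big\},\qquad p^*(\alpha)=\inf_{0<|z|<1}\frac{J(z)}{\log(1/|z|)} .$$

**Proposition 2.**

*(a) If $\alpha\sigma^2<2$, then $p^*(\alpha)>0$.*

*(b) If $\alpha S_+\le1/2$, then $p^*(\alpha)>2$.*

*(c) If $\alpha S_+\ge3$ or $\alpha\sigma^2\ge2$, then $p^*(\alpha)<2$.*

By (a) and Theorem 2, a long filter with $\alpha\sigma^2<2$ is $p$-stable for small $p$. Hence $\Pi_T\to0$ almost surely throughout the range predicted by independence theory. The second moment behaves differently.

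## 3 Mean-square error of the LMS filter

### 3.1 A criterion for general spectra

**Theorem 3.** *Let $\mu=\alpha/L$. For all sufficiently large $L$, the error $E|w_T-w_*|^2$ is bounded in $T$ if $p^*(\alpha)>2$, and grows exponentially in $T$ if $p^*(\alpha)<2$.*

This answers question (ii) for long filters, apart from the boundary case $p^*(\alpha)=2$. The divergence occurs from every initial value, including $w_0=w_*$.

### 3.2 Monotone spectra

Suppose that $S$ is nonincreasing on $[0,\pi]$. The nondecreasing case reduces to this one on replacing $u_t$ by $(-1)^tu_t$. Put
$$k_\rho(\omega)=-g_{-\rho}(\omega)=\frac{\rho\cos\omega+\rho^2}{1+2\rho\cos\omega+\rho^2},\qquad \theta_\rho=\frac{1+\rho}{2\rho S_+},$$
and define $\alpha_S$ by

$$\frac1{\alpha_S}=\sup_{0<\rho<1}\ \inf_{0<\theta<\theta_\rho}\frac{2\log(1/\rho)-\frac12\langle\log(1-2\theta Sk_\rho)\rangle}{\theta}. \tag{3}$$

**Theorem 4.** *If $S$ is nonincreasing on $[0,\pi]$, then $p^*(\alpha)>2$ for $\alpha<\alpha_S$ and $p^*(\alpha)<2$ for $\alpha>\alpha_S$. Moreover $0.5\le\alpha_SS_+<0.9$. For white input,*

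$$\frac1{\alpha_S\sigma^2}=\sup_{0<\rho<1}\ \inf_{-\rho<b<1}\frac{\rho(1+2\rho b+b^2)}{(\rho+b)(1+\rho b)}\Big\{2\log\frac1\rho+\frac12\log\frac{1+2\rho b+b^2}{1-\rho^2}\Big\}. \tag{4}$$

Numerical evaluation of (4), with saddle point near $(\rho,b)=(0.35,0.65)$, gives $\alpha_S\sigma^2\approx0.753$. No proof below uses this numerical value.

### 3.3 Comparison with the standard rules

The table shows the long-filter limit on $\mu\operatorname{tr}R$.

| Rule | White input | Monotone spectrum |
|---|---|---|
| Independence theory | $2$ | $2$ |
| Conservative rule of Feuer and Weinstein | $2/3$ | $2/3$ |
| Butterweck's bound | $2$ | $2/\mathcal M$ |
| True mean-square threshold | $\approx0.753$ | between $0.5/\mathcal M$ and $0.9/\mathcal M$ |

Three conclusions follow. First, for every monotone spectrum, Butterweck's bound exceeds the mean-square threshold by a factor larger than two. Second, his bound is not necessary for almost sure stability when $\mathcal M>1$, by Proposition 2(a). Third, the conservative rule fails for moderately colored input. For an autoregression with coefficient $0.9$ we have $\mathcal M=19$, and the true limit is below $0.048$.

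## 4 Discussion

Several matters are left open. The constant is exact only as $L\to\infty$, and we give no rate for this limit. For finite $L$, the two parts of Theorem 1 do not match when $\log\kappa\gg L$. We do not decide the case $p=p^*(\alpha)$, and for non-monotone spectra we do not show that the stable values of $\alpha$ form an interval. Non-Gaussian input would require a different rate function.

When $\alpha\sigma^2<2$, the instability is carried by bursts whose probability is exponentially small in $L$. It is a true divergence of the mean-square error, but a simulation of a very long filter may never meet such a burst.

## Appendix A. Technical proofs

Put $N=1/(\mu S_+)$. Let $\Pi_{t,s}$ be the ordered product of the factors with indices $s+1,\dots,t$. *Cell* $j$ is the set of times $jL<t\le(j+1)L$, and
$$Y_j=\log^+\|\Pi_{(j+1)L,\,jL}\| .$$
The regressors of one cell involve $2L-1$ input samples, and each sample serves at most two cells.

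We use two standard facts. First, for positive continuous $f$,

$$\det\mathcal T_n(f)\ge\exp(n\langle\log f\rangle). \tag{5}$$

Indeed, each eigenvalue equals $\langle f|\hat v|^2\rangle$, where $\hat v$ is the Fourier transform of a unit eigenvector. Apply Jensen's inequality and sum, using $\sum_v|\hat v|^2=n$.

Second, for small $\varepsilon>0$ there is a positive even trigonometric polynomial $S_1$ with $S-\varepsilon\le S_1\le S$. By the Fejér–Riesz theorem we may realize the input as

$$u=a*\xi+u'. \tag{6}$$

Here $a=(a_0,\dots,a_m)$ is real with $|\hat a|^2=S_1$, the $\xi_s$ are i.i.d. standard Gaussian, and $u'$ is an independent stationary Gaussian sequence with spectral density at most $\varepsilon$.

### A.1 Proof of Theorem 1

(i) We have $Y_j\le\mu\sum_{t\in\text{cell }j}|x_t|^2$. For a finite set $A$ of cells, it follows that $5\sum_{j\in A}Y_j\le u^\top Bu$, where $B\succeq0$ is diagonal,
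$$S_+\|B\|\le10L/N,\qquad Eu^\top Bu\le10L^2|A|/N .$$
Since $L/N\le c$, Lemma 1 gives $\log E\exp(5\sum_{j\in A}Y_j)\le20c^2N|A|$ for small $c$. Also $N\ge(L+\log\kappa)/c$. Lemma 2 therefore applies with $\delta=1/2$, $p=4$ and $q=5$, once $c$ is small enough.

(ii) As $4e<11$, we can choose $\omega_0\in(0,\pi)$ with $\omega_0/\pi$ irrational and $\mu LS(\omega_0)>4e$. Put $c_s=\cos(\omega_0s+\psi)$ and $y_t=(c_t,\dots,c_{t-L+1})^\top$. Then
$$|y_t|^2=\tfrac L2+\beta\cos(2\omega_0t+2\psi+\psi_0)$$
for constants $\psi_0$ and $|\beta|\le L/2$. The mean of $\log(L/2+\beta\cos\omega)$ is at least $\log(L/4)$. By the ergodic theorem we can fix $\psi$ so that all $y_t\ne0$ and
$$\lim_T T^{-1}\sum_{t=1}^T\log|y_t|^2\ge\log(L/4).$$

Restrict $u$ and $c$ to the indices $2-L,\dots,T$, and let $\Sigma$ be the covariance of $u$. Write $u=u^\circ+\zeta c$, where $\zeta\sim N(0,\tau^2)$ is independent of $u^\circ$ and $\tau^{-2}=c^\top\Sigma^{-1}c$. The inverse of a compression of a positive operator is at most the compression of its inverse. Hence, by Fejér's theorem,
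$$|c|^2/S_+\le\tau^{-2}\le c^\top\mathcal T_{T+L-1}(1/S)\,c=(1+o(1))\,T/\{2S(\omega_0)\}.$$

The $y_t$ lie in a fixed subspace of dimension $k=\min(L,2)$. Let $e$ be its unit $k$-vector and put $P(\zeta)=e^\top(\wedge^k\Pi_T)e$. We have $\wedge^k(I-\mu xx^\top)=I-\mu W(x)$, where $W$ is quadratic in $x$ and $W(y_t)e=|y_t|^2e$. So, given $u^\circ$, the function $P$ is a polynomial of degree $2T$ with leading coefficient $\prod_t(-\mu|y_t|^2)$.

By the Korkin–Zolotarev inequality, a monic polynomial of degree $2T$ has $L^1[-r,r]$ norm at least $4(r/2)^{2T+1}$. Take $r^2=4S(\omega_0)$ and bound the density of $\zeta$ from below on $[-r,r]$. This gives
$$\liminf_T T^{-1}\log E|P(\zeta)|\ge\log\{\mu LS(\omega_0)/(4e)\}>0 .$$
Since $|P(\zeta)|\le\|\Pi_T\|^k$ and $k\le2$, we conclude that $\gamma_2>0$. $\square$

### A.2 Proof of Proposition 1

Let $\mathbb K=\mathbb R$ if $z$ is real and $\mathbb K=\mathbb C$ otherwise. For $y\in\mathbb K$ put
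$$V(y)=\inf\{D(\nu):\nu\in\mathcal P,\ h_\nu(z)=y\}.$$
This function is nonnegative and convex. It is finite, because $\nu=b_0+2b_1\cos\omega+2b_2\cos2\omega$ gives $h_\nu(z)=b_1z+b_2z^2$ and lies in $\mathcal P$ for large $b_0$.

Hence $V$ has a subgradient everywhere, and $V(y)=\max_\ell\{\ell(y)-V^*(\ell)\}$ over real-linear functionals $\ell$. By definition, $V^*(\ell)=\Lambda(\ell\circ g_z)$. Writing $\ell(y)=-\operatorname{Re}(\theta y)$ gives the first formula. The second holds because $G(\nu)$ is the maximum of $\log(1/|z|)$ over the zeros of $1+\alpha h_\nu$ in the disc. $\square$

### A.3 Proof of Theorem 2(i)

Fix $p<q<q'<p^*(\alpha)$. We show that for every small $\eta>0$, all large $L$ and all finite sets $A$ of cells,

$$E\exp\Big(q\sum_{j\in A}Y_j\Big)\le\exp(C\eta L|A|), \tag{7}$$

where $C$ depends only on $S$, $q$ and $q'$. Since $N=L/(\alpha S_+)$ and $\kappa$ is bounded, Lemma 2 then gives the result.

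**Step 1: growth over $K$ steps.** For vectors $v_1,\dots,v_K$ with Gram matrix $\Gamma$, put
$$\Phi(\Gamma)=\log^+\|(I-v_Kv_K^\top)\cdots(I-v_1v_1^\top)\| .$$
This depends only on $\Gamma$. It is continuous, since the $v_i$ may be taken to be the columns of $\Gamma^{1/2}$.

For a finite even measure $\nu$, let $G_K(\nu)=K^{-1}\Phi\big((\alpha r_\nu(i-j))_{i,j\le K}\big)$. This is weakly continuous in $\nu$. Submultiplicativity gives $G_{2K}\le G_K$.

The product above equals $I-V(I+\Gamma_-)^{-1}V^\top$, where $V=(v_1,\dots,v_K)$ and $\Gamma_-$ is the strictly lower triangular part of $\Gamma$. In the Toeplitz case, the entries of $(I+\Gamma_-)^{-1}$ are Taylor coefficients of $1/(1+\alpha h_\nu)$, and $\|V\|^2\le K\alpha r_\nu(0)$. Cauchy's estimate yields
$$\limsup_K G_K(\nu)\le G(\nu).$$

**Step 2: finitely many linear bounds.** Choose $H$ so that $q'\log(1+2\alpha y)\le\eta y$ for $y\ge H$. We claim that there are a finite set $\mathcal F\ni0$ of continuous even functions with $2S\varphi<1$, and an integer $K$ with $\log|\mathcal F|\le\eta K$, such that

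$$q'G_K(\nu)\le F(\nu)+\eta\quad\text{whenever } r_\nu(0)\le H,\qquad F(\nu)=\max_{\varphi\in\mathcal F}\Big\{\int\varphi\,d\nu-\Lambda(\varphi)\Big\}. \tag{8}$$

Fix $\nu$. If $G(\nu)=0$, take $\varphi=0$. Otherwise let $z$ be a zero of smallest modulus, take the maximizer $\theta$ in Proposition 1, and put $\varphi_0=-\operatorname{Re}(\theta g_z)$. Then
$$\int\varphi_0\,d\nu-\Lambda(\varphi_0)=J(z)\ge q'G(\nu).$$
In particular $2S\varphi_0\le1$. Take $\varphi=t\varphi_0$ with $t<1$ close to one, and use $\Lambda(t\varphi_0)\le t\Lambda(\varphi_0)$.

In both cases, Step 1 gives a power of two $K$ with
$$q'G_K(\nu)<\int\varphi\,d\nu-\Lambda(\varphi)+\eta .$$
This inequality persists on a weak neighborhood of $\nu$, and there for all larger powers of two. The even measures of mass at most $H$ form a weakly compact set. A finite subcover gives $\mathcal F$, and any sufficiently large power of two serves as $K$.

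**Step 3: passing to white noise.** Use (6), with $\varepsilon$ to be chosen below. For a time $t$, put
$$\nu_t(\omega)=L^{-1}\Big|\sum_{t-L<s\le t}\xi_se^{is\omega}\Big|^2S_1(\omega).$$
Let $\tilde u=a*(\xi1_{(t-L,t]})$ and $\tilde x_i=(\tilde u_{t+i-j})_{j\in\mathbb Z}$. The vectors $\tilde x_i/\sqrt L$ have Gram matrix $(r_{\nu_t}(i-j))$.

Extend $x_{t+i}$ by zeros. Apart from $u'$, it differs from $\tilde x_i$ only near the two ends of the window. Thus, for $1\le i\le K$,
$$L^{-1}|x_{t+i}-\tilde x_i|^2\le \Delta_t:=L^{-1}\Big(2\sum_{t-L<s\le t+K}u_s'^2+C_1\sum_{s\in\partial_t}\xi_s^2\Big).$$
Here $\partial_t$ is the set of indices within $K+2m$ of $t$ or $t-L$, and $C_1$ depends only on $a$ and $K$.

There is a constant $C_2$, independent of $\varepsilon$, $a$ and $L$, such that

$$\frac{q'}{K}\log^+\|\Pi_{t+K,t}\|\le F(\nu_t)+2\eta+\eta\,r_{\nu_t}(0)+C_2\Delta_t. \tag{9}$$

To see this, note that $F\ge0$ and that the left side is always at most $q'\log(1+2\alpha r_{\nu_t}(0))+2\alpha q'\Delta_t$. There are three cases.

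- If $r_{\nu_t}(0)>H$, then (9) follows from the choice of $H$.
- If $r_{\nu_t}(0)\le H$ and $\Delta_t\le\Delta_*$, then (9) follows from (8) and the uniform continuity of $\Phi$ on bounded sets. This defines $\Delta_*>0$ in terms of $\alpha,q',K,H,\eta$.
- If $r_{\nu_t}(0)\le H$ and $\Delta_t>\Delta_*$, the crude bound is at most $C_2\Delta_t$ for a suitable $C_2$.

Now fix $\varepsilon\le\eta/C_2$ so small that
$$-\tfrac12\langle\log(1-2S_1\varphi)\rangle\le\Lambda(\varphi)+\eta\qquad(\varphi\in\mathcal F).$$
Since $L\int\varphi\,d\nu_t$ is the quadratic form of $\mathcal T_L(S_1\varphi)$ in $L$ standard Gaussians, (5) gives

$$E\exp\Big[L\Big\{\int\varphi\,d\nu_t-\Lambda(\varphi)\Big\}\Big]\le e^{\eta L}\qquad(\varphi\in\mathcal F). \tag{10}$$

**Step 4: the exponential moment.** Split cell $j$ into $n_0=\lfloor L/K\rfloor$ blocks, starting after the times $t(j,b)=jL+bK$ for $0\le b<n_0$. Fewer than $K$ steps are left over. Summing (9) gives
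$$q'\sum_{j\in A}Y_j\le Z+2\eta L|A|+Q,\qquad Z=K\sum_{j\in A}\sum_{b<n_0}F(\nu_{t(j,b)}).$$
The remainder $Q$ is the sum of the terms $K\{\eta r_{\nu_t}(0)+C_2\Delta_t\}$ over the blocks, plus the terms $q'\mu|x_t|^2$ over the leftover steps.

To bound $Ee^Z$, sum over the $|\mathcal F|^{n_0|A|}\le e^{\eta L|A|}$ possible choices of maximizers. For each choice, apply Hölder's inequality across $b$, giving every $b$ the exponent $L/K\ge n_0$. For fixed $b$, the windows belonging to different cells are disjoint, hence independent. So (10) yields
$$Ee^Z\le e^{2\eta L|A|}.$$

Next write $Q$ as a nonnegative quadratic form in independent standard Gaussians. Its parts are bounded as follows.

- We have $r_{\nu_t}(0)\le S_+L^{-1}\sum_{t-L<s\le t}\xi_s^2$, and each $\xi_s$ lies in at most $n_0$ windows. These terms have norm at most $\eta S_+$ and mean at most $\eta S_+L|A|$.
- Each $u_s'$ occurs in at most $2n_0$ of the $\Delta_t$. Since $C_2\varepsilon\le\eta$, these terms have norm $O(\eta)$ and mean $O(\eta L|A|)$, with universal constants.
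- Each $\xi_s$ lies in a bounded number of the sets $\partial_t$. These terms and the leftover steps have norm $O(1/L)$ and mean $O(|A|)$, with constants independent of $L$.

For small $\eta$ and large $L$, Lemma 1 therefore gives $E\exp\{qQ/(q'-q)\}\le e^{C\eta L|A|}$. Hölder's inequality with exponents $q'/q$ and $q'/(q'-q)$ proves (7). $\square$

### A.4 Proof of Theorem 2(ii)

Choose $\nu\in\mathcal P$ with $pG(\nu)>D(\nu)$. Choose $\rho\in(e^{-G(\nu)},1)$ and $\eta>0$ such that $1+\alpha h_\nu$ has no zero on $|z|=\rho$ and
$$p\log(1/\rho)>D(\nu)+\eta .$$
Take $K$ and $\varepsilon_0$ from Lemma 3. Put $\varepsilon_1=\min(1,\varepsilon_0/\alpha)$ and

$$\mathcal G_T=\big\{|x_t^\top x_s/L-r_\nu(t-s)|\le\varepsilon_1\ \text{ for all } 0\le s\le t\le T,\ t-s\le K\big\}. \tag{11}$$

Define $e_0=1$ and $e_t=-\mu x_t^\top\Pi_{t-1}x_0$ for $t\ge1$. By induction $\Pi_tx_0=\sum_{s\le t}x_se_s$. Hence $e_t=-\sum_{s<t}a_{ts}e_s$ with $a_{ts}=\mu x_t^\top x_s$.

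On $\mathcal G_T$ we have $\mu|x_t|^2\le\alpha(r_\nu(0)+1)$, so the hypotheses of Lemma 3 hold. It follows that, on $\mathcal G_T$ and for large $T$,
$$\max_{t<T}|\Pi_tx_0|\ge c_LT^{-1}\rho^{-T},$$
with $c_L>0$ independent of $T$. The same holds for $\max_{t<T}\|\Pi_t\|$ with another constant, because $|x_0|$ is bounded on $\mathcal G_T$. By Lemma 4, for large $L$,
$$\liminf_T T^{-1}\log\sum_{t<T}E|\Pi_tx_0|^p\ge p\log(1/\rho)-D(\nu)-\eta>0 .$$
The same bound with $\|\Pi_t\|$ shows that $\gamma_p>0$. $\square$

### A.5 Proofs of Proposition 2 and Theorem 3

For $z=-\rho e^{i\tau}$ we have

$$-\operatorname{Re}g_z(\omega)=\tfrac12\{k_\rho(\omega+\tau)+k_\rho(\omega-\tau)\}\le\rho/(1+\rho). \tag{12}$$

So $G(\nu)>0$ implies $\alpha r_\nu(0)\ge1+e^{G(\nu)}$.

(a) For a small constant $\theta>0$, (2) gives $\Lambda(\theta)\le2\theta/\alpha$. If $G(\nu)>0$, then
$$D(\nu)\ge\theta r_\nu(0)-\Lambda(\theta)\ge\theta(e^{G(\nu)}-1)/\alpha\ge\theta G(\nu)/\alpha .$$

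(b) Suppose $G(\nu)>0$ and put $y=r_\nu(0)/S_+$. Then $y>4$ and $G(\nu)\le\log(y/2-1)$. Also
$$D(\nu)\ge\sup_{\theta>0}\{\theta r_\nu(0)+\tfrac12\log(1-2\theta S_+)\}=\tfrac12(y-1-\log y).$$
On $y>4$, the function $y-1-\log y-4\log(y/2-1)$ is smallest at $y=(7+\sqrt{41})/2$, where it exceeds $0.3$. The ratio of our bounds on $D$ and $G$ is therefore greater than two. It tends to infinity at both ends of $(4,\infty)$, so its infimum also exceeds two.

(c) Let $S(\omega_0)=S_+$, and choose $z=\pm1/2$ with $z\cos\omega_0\le0$. Then $g_z(\omega_0)\le-1/5$. Direct calculation gives $g_z\ge-1/3$, $\langle g_z\rangle=0$ and $\langle\max(g_z,0)\rangle=1/6$. Hence
$$h_S(z)\le\min\{(S_+-\sigma^2)/3,\ S_+/6\}.$$
Under either hypothesis, $1/\alpha+h_S(z)\le S_+/2$.

Let $\nu$ be $S$ plus a nonnegative even bump of total mass $2.7S_+$, concentrating at $\pm\omega_0$. Then
$$D(\nu)\le1.35+o(1)<2\log2,\qquad 1/\alpha+h_\nu(z)\le(0.5-0.54+o(1))S_+<0 .$$
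So $1+\alpha h_\nu$ has a real zero between $0$ and $z$. Thus $G(\nu)>\log2$ and $p^*(\alpha)<2$.

For Theorem 3, suppose first that $p^*(\alpha)>2$. Then $\alpha\sigma^2<2$ by (c), and Theorem 2(i) gives $\gamma_p<0$ for some $p>2$. By Hölder's inequality, (1) is bounded. If $p^*(\alpha)<2$, the sum in (1) grows exponentially by Theorem 2(ii). $\square$

### A.6 Proof of Theorem 4

Both $S$ and $k_\rho$ are nonincreasing on $[0,\pi]$, and $\langle k_\rho\rangle=0$. Hence $y_0:=\langle k_\rho S\rangle\ge0$, and $\Lambda(\theta k_\rho)\ge\theta y_0$ for every real $\theta$.

*The case $\alpha<\alpha_S$.* Fix $\alpha'\in(\alpha,\alpha_S)$, and suppose that $h_\nu(z)=-1/\alpha$ with $z=-\rho e^{i\tau}$. By (3), some $\theta\in(0,\theta_\rho)$ satisfies
$$2\log(1/\rho)+\Lambda(\theta k_\rho)\le\theta/\alpha' .$$
In particular $\theta\ge2\alpha'\log(1/\rho)$.

The function $f(s,y)=-\log(1-2\theta sy)$ is convex in $y$ and has a positive mixed partial derivative. For such a function, the integral of $f$ over all rearrangements of its two arguments is largest when they are similarly ordered (Lorentz, 1953). With (2) and (12), this gives $\Lambda(-\theta\operatorname{Re}g_z)\le\Lambda(\theta k_\rho)$. Therefore
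$$D(\nu)\ge\theta/\alpha-\Lambda(\theta k_\rho)\ge2\log(1/\rho)+\theta(1/\alpha-1/\alpha')\ge(2\alpha'/\alpha)\log(1/\rho).$$
So $p^*(\alpha)\ge2\alpha'/\alpha>2$.

*The case $\alpha>\alpha_S$.* Choose $\rho$ for which the infimum in (3) is some $y_1>1/\alpha$. Note that $y_1\ge y_0$. As in Section A.2,
$$V(y):=\inf\{D(\nu):\langle k_\rho\nu\rangle=y\}=\sup_{\theta\in\mathbb R}\{\theta y-\Lambda(\theta k_\rho)\}.$$
At $y=y_1$, values $\theta\le0$ contribute at most zero, and $\Lambda(\theta k_\rho)=\infty$ for $\theta>\theta_\rho$. The definition of $y_1$, with lower semicontinuity at $\theta_\rho$, then gives $V(y_1)\le2\log(1/\rho)$.

If $1/\alpha\ge y_0$, convexity and $V(y_0)=0$ yield $J(-\rho)=V(1/\alpha)<2\log(1/\rho)$. If $1/\alpha<y_0$, then $1+\alpha h_S$ has a zero in $(-\rho,0)$, so $p^*(\alpha)=0$. In both cases $p^*(\alpha)<2$.

*The constants.* Proposition 2(b) gives $\alpha_SS_+\ge1/2$. Since $\Lambda(\theta k_\rho)\ge0$ and $\theta<\theta_\rho$,
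$$1/\alpha_S\ge4S_+\rho\log(1/\rho)/(1+\rho).$$
At $\rho=0.28$ this exceeds $S_+/0.9$.

For white input, scale to $\sigma^2=1$ and substitute
$$\theta=\frac{(\rho+b)(1+\rho b)}{\rho(1+2\rho b+b^2)},\qquad -\rho<b<1,$$
which runs through $(0,\theta_\rho)$. Then
$$1-2\theta k_\rho(\omega)=\frac{1-\rho^2}{1+2\rho b+b^2}\cdot\frac{|1-be^{i\omega}|^2}{|1+\rho e^{i\omega}|^2}.$$
The logarithm of the last factor has mean zero, and (4) follows. $\square$

## Appendix B. Auxiliary lemmas

### B.1 Proof of Lemma 1

Let $\Sigma$ be the covariance of $y$, and let $\lambda_i$ be the eigenvalues of $\Sigma^{1/2}B\Sigma^{1/2}$. Then $|\lambda_i|\le s\|B\|\le1/4$, and the left side equals
$$\sum_i\{-\tfrac12\log(1-2\lambda_i)-\lambda_i\}\le2\sum_i\lambda_i^2\le2s^2\|B\|_F^2 .$$
If $B\succeq0$, we also have $\sum_i\lambda_i^2\le s\|B\|\sum_i\lambda_i$. $\square$

### B.2 Lemma 2 and its proof

**Lemma 2.** *Let $0<\delta<1$ and $0<p<q$. There are $\eta_0,C_0>0$, depending only on $\delta,p,q$, such that $\gamma_p<0$ whenever the following hold:*

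- *$\mu L\sigma^2\le2-2\delta$;*
- *$N\ge C_0\log(2L\kappa)$;*
- *$E\exp(q\sum_{j\in A}Y_j)\le\exp(\eta_0N|A|)$ for every finite set $A$ of cells.*

**Proof.** Call a cell *hot* if it contains a time with $\mu|x_t|^2>2-\delta$. In any other cell, every factor has norm at most one.

Select one time $t_j$ in each cell $j\in A$, and consider the form $(\theta/S_+)\sum_{j\in A}|x_{t_j}|^2$. Its matrix has norm at most $2\theta/S_+$, and its mean is at most $2\theta N|A|$. If every selected time has $\mu|x_{t_j}|^2>2-\delta$, the form exceeds its mean by at least $\theta\delta N|A|$. The second bound of Lemma 1 with $\theta=\delta/16$, and a union bound over the selections, give

$$P(\text{all cells in }A\text{ are hot})\le\big(Le^{-\delta^2N/32}\big)^{|A|}. \tag{13}$$

Let $n$ be the least multiple of $L$ that is at least $64L^2\kappa^2N$. Divide time into *epochs* of $n$ steps, and put $\lambda=\lambda_{\min}(R)$. Call an epoch *poor* if $\|n^{-1}\sum_tx_tx_t^\top-R\|>\lambda/2$.

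In a poor epoch, some entry of $\sum_tx_tx_t^\top$ deviates from its mean by more than $n\lambda/(2L)$. Each entry is a quadratic form with norm at most one and squared Frobenius norm at most $n$. Only adjacent epochs share samples. Select an entry and a sign in each epoch of a set $A'$, and multiply the signed sum by $\theta/S_+$, where $\theta=1/(16L\kappa)$. The first bound of Lemma 1 gives

$$P(\text{all epochs in }A'\text{ are poor})\le(2L^2e^{-N})^{|A'|}. \tag{14}$$

Consider an epoch that is not poor and has no hot cell. We use the usual persistent-excitation argument. Start the noiseless recursion from a vector $v$, and let $e_t$ be the inner product of $x_t$ with the iterate before step $t$. The final iterate has squared norm at most $|v|^2-\mu\delta\sum_te_t^2$. Moreover,
$$x_t^\top v=e_t+\mu\sum_{s<t}x_t^\top x_s\,e_s,\qquad \mu|x_t^\top x_s|\le2 .$$
Hence $n\lambda|v|^2/2\le\sum_t(x_t^\top v)^2\le4n^2\sum_te_t^2$. The product over this epoch therefore has norm at most $e^{-\epsilon}$, where $\epsilon=\delta/(16nN\kappa)$.

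Among the first $k$ epochs, let $A$ be the set of hot cells and $A'$ the set of poor epochs. Then
$$\|\Pi_{kn}\|\le\exp\Big\{\sum_{j\in A}Y_j-\epsilon(k-|A|-|A'|)\Big\}.$$
Put $p'=(p+q)/2$, $\beta=(1-p'/q)/2$ and $\eta_0=\beta\delta^2/64$. Sum over the possible sets $A,A'$, and apply Hölder's inequality with exponents $q/p'$, $1/\beta$, $1/\beta$. By the hypothesis, (13) and (14),
$$E\|\Pi_{kn}\|^{p'}\le e^{-p'\epsilon k}\sum_{A,A'}\big\{e^{p'+\eta_0N}(Le^{-\delta^2N/32})^\beta\big\}^{|A|}\big\{e^{p'}(2L^2e^{-N})^\beta\big\}^{|A'|}.$$

For large $C_0$, both braces are at most $e^{-\eta_0N/2}$. The sum is then at most $\exp\{k(n+1)e^{-\eta_0N/2}\}$. Both $n$ and $1/\epsilon$ are bounded by polynomials in $N,L,\kappa$. Enlarging $C_0$ therefore gives
$$E\|\Pi_{kn}\|^{p'}\le e^{-p'\epsilon k/2}.$$
A product of fewer than $n$ further factors has finite moments of all orders, uniformly in its position. One more use of Hölder's inequality yields $\gamma_p<0$. $\square$

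### B.3 Lemma 3 and its proof

The next lemma is a quantitative form of the classical fact that the index of a Toeplitz operator survives small perturbations.

**Lemma 3.** *Let $\nu\in\mathcal P$ and $0<\rho<1$. Suppose that $1+\alpha h_\nu$ has a zero $z_0$ with $|z_0|<\rho$ and no zero on $|z|=\rho$. Put $b=\alpha(r_\nu(0)+1)$. There are $K$ and $\varepsilon_0,c>0$, independent of $T$, with the following property.*

*Let $a_{ts}$, $0\le s<t\le T$, satisfy $|a_{ts}|\le b$, and $|a_{ts}-\alpha r_\nu(t-s)|\le\varepsilon_0$ when $t-s\le K$. If $e_0=1$ and $e_t=-\sum_{s<t}a_{ts}e_s$ for $1\le t\le T$, then*
$$\sum_{s\le T}|e_s|\ge c\rho^{-T}.$$

**Proof.** Set $a_{ts}=\alpha r_\nu(t-s)$ for $t>T$. Work with complex sequences $(y_t)_{t\ge0}$ under the norm $\sup_t|y_t|\rho^{-t}$. Define
$$(\mathcal Ay)_s=y_s+\alpha\sum_{k\ge1}r_\nu(k)y_{s+k},\qquad(\mathcal Ey)_s=\sum_{t>s}\{a_{ts}-\alpha r_\nu(t-s)\}y_t .$$
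The sequence $y^0_t=z_0^t$ has norm one, and $\mathcal Ay^0=0$.

Let $\sum_{k\in\mathbb Z}\beta_kz^k$ be the Laurent series of $1/(1+\alpha h_\nu)$ near $|z|=\rho$. Then $(\mathcal Cf)_s=\sum_{k\ge-s}\beta_kf_{s+k}$ defines a right inverse of $\mathcal A$, with norm at most $\sum_k|\beta_k|\rho^k<\infty$. Also
$$\|\mathcal E\|\le(\varepsilon_0+2b\rho^K)/(1-\rho).$$
Choose $K$ and $\varepsilon_0$ so that $\|\mathcal{CE}\|\le1/3$. Then $y=(I+\mathcal{CE})^{-1}y^0$ has norm at most two, $|y_0|\ge1/2$, and
$$y_s+\sum_{t>s}a_{ts}y_t=0\qquad(s\ge0).$$

Multiply by $e_s$ and sum over $s\le T$. The recursion for $e$ cancels all terms with $1\le t\le T$, leaving
$$y_0=-\sum_{t>T}y_t\sum_{s\le T}a_{ts}e_s .$$
Hence $1/2\le2b\rho^{T+1}(1-\rho)^{-1}\sum_{s\le T}|e_s|$. $\square$

### B.4 Lemma 4 and its proof

**Lemma 4.** *Fix $\nu\in\mathcal P$, $K\ge1$ and $\varepsilon_1,\eta>0$. For all sufficiently large $L$, the event (11) satisfies*
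$$\liminf_T T^{-1}\log P(\mathcal G_T)\ge-D(\nu)-\eta .$$

**Proof.** Use (6) with a small $\varepsilon$, and put $f=\nu/S_1$. Let $\mathcal B_n$ be the set of $\xi\in\mathbb R^n$ such that $\max_s\xi_s^2\le\sqrt n$ and
$$\big|n^{-1}\xi^\top\mathcal T_n(S_1\cos k\omega)\,\xi-r_\nu(k)\big|\le\varepsilon_1/4\qquad(0\le k\le K).$$

Under $N(0,\mathcal T_n(f))$, the probability of $\mathcal B_n$ tends to one. Indeed, the displayed forms have means tending to $r_\nu(k)$ and variances $O(1/n)$. By (5), the relative entropy of this law with respect to $N(0,I)$ is at most
$$\tfrac n2\langle f-1-\log f\rangle\le n\{D(\nu)+\eta/4\}$$
for small $\varepsilon$. The inequality $\mathrm{KL}(P'\|P)\ge P'(\mathcal B)\log\{1/P(\mathcal B)\}-\log2$ then shows that, for large $n$, a standard Gaussian block satisfies
$$P(\mathcal B_n)\ge\exp[-n\{D(\nu)+\eta/2\}].$$

Cover $[-L-m,T]$ by consecutive blocks of length $n$. Require that $\xi$ lie in $\mathcal B_n$ on every block, and that $|u_s'|\le\varepsilon^{1/4}$ on the whole interval. Šidák's (1967) inequality states that, for a centered Gaussian vector, symmetric coordinatewise constraints hold jointly with probability at least the product of their probabilities. With Chebyshev's inequality, it shows that the second requirement has probability at least $(1-\sqrt\varepsilon)^{T+O(1)}$. The blocks and $u'$ are independent. For small $\varepsilon$, the whole event thus has probability at least $\exp[-T\{D(\nu)+\eta\}-O(1)]$.

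It remains to check that this event implies $\mathcal G_T$. Put $\bar u=a*\xi$ and consider $\sum_{t-L<s\le t}\bar u_s\bar u_{s-k}$. It equals the sum of the forms $\xi^\top\mathcal T_n(S_1\cos k\omega)\xi$ over the complete blocks in the window, up to two errors. Block boundaries contribute $O(\sqrt n)$ each, and the two ends of the window contribute $O(n^{3/2})$. The constants depend only on $a$, $K$ and $\nu$. Therefore
$$\Big|L^{-1}\sum_{t-L<s\le t}\bar u_s\bar u_{s-k}-r_\nu(k)\Big|\le\varepsilon_1/4+O(n^{-1/2})+O(n^{3/2}/L).$$
Choose $n$, and then $L$, so that the right side is at most $\varepsilon_1/2$.

The case $k=0$ bounds the window energy of $\bar u$. By Cauchy–Schwarz, adding $u'$ changes each normalized sum by $O(\varepsilon^{1/4})$, with a constant depending only on $r_\nu(0)$ and $\varepsilon_1$. This is at most $\varepsilon_1/2$ if $\varepsilon$ was chosen small enough at the start. $\square$
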